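\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSD}{PSD}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}

\title{Deterministic Approximation Schemes for Spectrahedra\\ with Arbitrarily Many Constraints}
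\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm which approximates the integral of $\det(P)^\beta$ over an arbitrary spectrahedron of $N\times N$ matrices within relative error $\epsilon$. It runs in quasi-polynomial time whenever $\beta\geq N/\polylog N$, with no hypothesis on the number or the geometry of the affine constraints.

This yields deterministic quasi-polynomial approximation schemes for two large classes of volumes: sets of density matrices whose constraints leave a $1/\polylog N$ fraction of the rows untouched, and sets of quantum states with arbitrary prescribed marginals in which one qubit is unobserved. These spectrahedra may have order $N^2$ constraints. The maximum-entropy formula of Do\u{g}an, Leake and Ravichandran was proved for fewer than $N^{1/3}$.

We also identify an obstruction to treating all spectrahedra. Approximating their volumes deterministically, even within a factor of $\exp(N^{1-\eta})$, is at least as hard as derandomizing Boolean formulas.
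\end{abstract}

\section{Introduction}

Volume computation is one of the standard examples of the power of randomness. A randomized algorithm can approximate the volume of any convex body in polynomial time \cite{DFK}, while a deterministic algorithm with only a membership oracle cannot come within an exponential factor \cite{Ele,BF}. The lower bound says nothing about bodies given by explicit inequalities, and it is a basic question which of these admit deterministic approximation schemes.

This paper concerns \emph{spectrahedra}, the intersections of the cone of $N\times N$ positive semi-definite matrices with an affine subspace of codimension $m$. Do\u{g}an, Leake and Ravichandran \cite{DLR}, building on the work of Barvinok and Hartigan on polytopes \cite{BH}, showed that a maximum-entropy formula gives the volume asymptotically when $m^3\log N=o(N)$. Their proof is a local central limit theorem for the $m$ constraints. The ambient dimension is $\binom{N+1}{2}$, so this leaves open almost the whole range of $m$.

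Other deterministic results either allow an exponential error or rely on weak interactions or special structure. Barvinok and Rudelson \cite{BR} approximate the volume of any polytope of codimension $m$ within a factor of $e^{O(m)}$. Correlation decay and zero-freeness handle truncated graph polytopes \cite{GS,BRe,GN} and integrals with sparse, weak couplings \cite{Bar}. See also \cite{NS,Gun} for Kostka polytopes and truncated cubes.

We give an approximation scheme which needs neither a limit theorem nor weak interactions. The constraints are arbitrary. What we require instead is that the measure repels the boundary of the cone, through a factor $\det(P)^\beta$ with $\beta$ nearly of order $N$. Such factors arise naturally. The uniform measure on quantum states acquires one as soon as a single qubit is traced out \cite{ZS}, and the likelihood of a Gaussian graphical model contains one. The algorithm runs the Langevin sampler \cite{Dal} on pseudorandom noise, and the main point is that the correctness of an entire run is implied by one polynomial inequality of polylogarithmic degree in the noise.

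Our second theorem concerns the case $\beta=0$ with no further hypothesis. We show that the largest eigenvalue of a linear matrix pencil can evaluate a Boolean formula on the signs of its variables. Deterministic volume approximation for all spectrahedra would therefore derandomize formulas, and this remains true with only $N^{1+\eta}$ constraints.

The results have limits. The running time is quasi-polynomial, with an exponent which makes the algorithm impractical. Our hypothesis is incomparable with that of \cite{DLR}, and it does not cover their Birkhoff spectrahedra. We do not settle the deterministic complexity of the volume of an arbitrary polytope.

\section{Main Results}

We write $\Sym(N)$ and $\PSD(N)$ for the real symmetric and the positive semi-definite matrices, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. A spectrahedron
\[
\cS=\{P\in\PSD(N):\ \tr(A_iP)=b_i\ \text{ for } i\in[m]\}
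\]
is given by rational data, together with an integer $B$ in unary such that $\|P\|\leq2^B$ on $\cS$ and some $P\in\cS$ satisfies $P\succeq2^{-B}I$. Let $d=\dim\cS\geq1$. Under this promise the \emph{analytic center} $P^\star$, which maximizes $\det P$ over $\cS$, can be computed to any precision in polynomial time \cite{NN}. Define
\[
Z_\beta(\cS):=\int_{\cS}\det(P)^\beta\,dP,
\]
so that $Z_0(\cS)=\vol(\cS)$. To approximate a number within relative error $\epsilon$ means to compute its logarithm within $\epsilon$. Jacobians of linear changes of variables can be computed in polynomial time, and we do not keep track of them. Real numbers are computed to polynomially many bits.

\subsection{The general approximation scheme}

\begin{theorem}[Main approximation result]\label{thm:main}
There is a deterministic algorithm which, given a spectrahedron $\cS$ and rationals $\beta\geq\frac12$ and $0<\epsilon<\frac12$, approximates $Z_\beta(\cS)$ within relative error $\epsilon$ in time
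\begin{equation}\label{eq:time}
\poly(\text{input size})\cdot\exp\Big(\big(\delta^{-1}\log(N/\epsilon)\big)^{O(1)}\Big),
\end{equation}
where $\delta=\min(1,\beta/N)$.
\end{theorem}

\begin{remark}
By homogeneity, the theorem also computes $\int\det(P)^\beta e^{-\tr(DP)}\,dP$ over the matrices in $\PSD(N)$ with a prescribed pattern of off-diagonal zeros, for $D\succ0$. This is the $G$-Wishart normalizing constant of Bayesian graphical modelling \cite{AM}. For the posterior distribution, $\beta$ grows as half the sample size. The running time is thus quasi-polynomial for every graph once there are $N/\polylog N$ samples.
\end{remark}

\subsection{Volumes of sets of quantum states}

\begin{corollary}[Unconstrained rows]\label{cor:rows}
Let $\cS=\{P\in\PSD(N):\tr P=1,\ \tr(A_iP)=b_i\text{ for }i\in[m]\}$, where the last $k$ rows and columns of every $A_i$ vanish and $1\leq k<N$. Then $\vol(\cS)$ can be approximated deterministically within relative error $\epsilon$ in time \eqref{eq:time}, with $\delta=k/N$.
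\end{corollary}

\begin{corollary}[An unobserved particle]\label{cor:particle}
Let $\mathbb F$ be $\R$ or $\C$, and let $a\geq2$. Let $\cS$ be the set of density matrices on $\mathbb F^n\otimes\mathbb F^a$ which satisfy $\tr((A_i\otimes I_a)P)=b_i$ for $i\in[m]$. Then $\vol(\cS)$ can be approximated deterministically within relative error $\epsilon$ in time \eqref{eq:time}, with $N=na$ and $\delta=1$.
\end{corollary}

For example, prescribe the marginals of a state of $k$ qubits on any family of subsets, overlapping or not, which all avoid the last qubit. The set of solutions has dimension of order $4^k$. Under the promise above, its volume can be approximated in time $\poly(\text{input size})\cdot\exp(\poly(k,\log\frac1\epsilon))$.

\subsection{A barrier for general spectrahedra}

The \emph{formula acceptance problem} asks whether a given Boolean formula is true on at least $2/3$ or on at most $1/3$ of its inputs, promised that one of these holds. It is trivial with random bits.

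\begin{theorem}[Main hardness result]\label{thm:hard}
Fix $0<\eta<1$. The formula acceptance problem reduces in deterministic polynomial time, with two oracle calls, to each of the following problems:
\begin{enumerate}
\item approximating the volume of a spectrahedron within a factor of $\exp(N^{1-\eta})$;
\item approximating within a factor of $2$ the volume of a spectrahedron with $m\leq N^{1+\eta}$.
\end{enumerate}
\end{theorem}

A deterministic quasi-polynomial algorithm for either problem would therefore give superpolynomial formula lower bounds for $\mathsf{E}^{\mathsf{NP}}$, by \cite{Wil,BV}.

\section{Technical Overview}

\subsection{The overarching strategy}

Let $\mu_\tau$ be the probability measure on $\cS$ with density proportional to $\det(P)^\tau$. For very large $\tau$, Laplace's method at $P^\star$ gives $Z_\tau$. As in the randomized algorithms \cite{DFK}, we then lower $\tau$ to $\beta$ using $\frac{d}{d\tau}\log Z_\tau=\E_{\mu_\tau}\log\det P$. The task is to compute this expectation to inverse-polynomial accuracy without random bits. There are three steps.

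\paragraph{Step 1: The spectrum stays in a window.} After normalizing the mean of $\mu_\tau$ to be $I$, both $\|P\|$ and $\|P^{-1}\|$ are polylogarithmic with high probability, whatever the constraints are (Section \ref{sec:measure}). We may thus replace $-\tau\log\det$ by a smooth, strongly convex potential. The normalization must be at the mean and not at $P^\star$, so the algorithm tracks the mean as $\tau$ decreases.

\paragraph{Step 2: The sampler has low degree.} Each coordinate of a Langevin iterate is a function of the Gaussian noise. We bound the Hilbert--Schmidt norms of its derivatives, uniformly in the dimension and in the number of steps. It follows that every iterate is very close to a polynomial of polylogarithmic degree. The derivatives of order $j$ of the gradient of the potential scale as $(N/\tau)^{(j-1)/2}$, which is a second place where $\tau\geq\delta N$ is used. Approximating Langevin dynamics by polynomials is familiar from convex matrix models in the large $N$ limit \cite{GSh,Jek}. Here we need quantitative bounds at finite $N$, under arbitrary linear constraints.

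\paragraph{Step 3: One inequality certifies the run.} Closeness to a polynomial on Gaussian inputs says nothing by itself about pseudorandom inputs. However, the statement that the approximating polynomials nearly obey the Langevin recursion, and end at the correct answer, is a single low-degree inequality. It holds for most Gaussian inputs, and hence for most outputs of the generator of Kelley and Meka \cite{KM}. Wherever it holds, the contraction of the recursion forces the actual run to be correct. The algorithm never computes these polynomials, and the generator only needs constant error.

\subsection{The barrier}

We arrange the gates of a unitary computation around a cycle, as in Kitaev's clock construction \cite{KSV}. The top eigenvalue of the resulting matrix detects whether the product of the gates has a fixed vector. The gates must depend \emph{affinely} on the variables, so they are unitary only up to scalar weights. We make these weights periodic and independent of the computation. Phase estimation then reads the signs of the variables, and Barrington's theorem \cite{Barr} evaluates the formula.

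\section{Determinantal Distributions over a Spectrahedron}\label{sec:measure}

In this section $\tau\geq8$, and expectations are with respect to $\mu_\tau$. All integrals below converge, since $\|P^{-1}\|^\tau\det(P)^\tau$ is bounded on $\cS$. A congruence $P\mapsto GPG^\top$ carries $\mu_\tau$ to the corresponding measure on another spectrahedron, so we may normalize any interior point to be $I$.

The Hessian of $-\tau\log\det$ on $\cS$ is the restriction of the form $H\mapsto\tau\|P^{-1/2}HP^{-1/2}\|_F^2$. Restricting a form can only decrease the dual norm. The Brascamp--Lieb variance inequality \cite{BL} therefore gives
\begin{equation}\label{eq:BL}
\Var f\leq\frac1\tau\,\E\,\|P^{1/2}\,\nabla f(P)\,P^{1/2}\|_F^2
\end{equation}
for every smooth $f\in L^2(\mu_\tau)$, where the gradient is taken in $\Sym(N)$. The constraints do not appear in this bound.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
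\item If $G\succeq0$ and $f$ is $\tr(GP)$ or $\tr(GP^{-1})$, then $\|f\|_{L^p}\leq2\,\E f$ for $1\leq p\leq\sqrt{\tau/2}$.
\item If $I\in\cS$, then $\E\tr P^{-1}=N+d/\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $\|P^{1/2}\nabla fP^{1/2}\|_F\leq f$. Applying \eqref{eq:BL} to $f^r$ gives $(1-r^2/\tau)\,\E f^{2r}\leq(\E f^r)^2$. Hence $\|f\|_{L^{2r}}\leq e^{r/\tau}\|f\|_{L^r}$ for $1\leq r\leq\sqrt{\tau/2}$. Multiply these inequalities over the powers of two in that range. The exponents sum to at most $\sqrt{2/\tau}\leq\frac12$.

For (2), the vector field $\det(P)^\tau(I-P)$ is tangent to the affine hull of $\cS$ and vanishes on the relative boundary. The divergence theorem gives $\E[\tau\tr(P^{-1}(I-P))-d]=0$.
\end{proof}

\begin{proposition}\label{prop:window}
Let $0<\delta\leq1$, let $q\geq\log_2N$ be an odd integer, and let $\tau\geq\max(\delta N,8q^2)$. If $\E P=I$, then
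\[
\big(\E\|Y\|^{2q}\big)^{1/2q}\leq130\,q^2\delta^{-3}\qquad\text{for } Y=P \text{ and for } Y=P^{-1}.
\]
\end{proposition}
\begin{proof}
Lemma \ref{lem:basic}(2) and $d\leq N^2$ give $\E\tr Y\leq2N/\delta$ in both cases.

\emph{The mean of $P^{-1}$.} Let $Q=\E P^{-1}$, and choose an orthonormal basis in which $Q_{11}=\|Q\|$. By \eqref{eq:BL} and Lemma \ref{lem:basic}(1),
\[
\Var Y_{1a}\leq\frac1\tau\,\E[Y_{11}Y_{aa}]\leq\frac4\tau\,(\E Y_{11})(\E Y_{aa}).
\]
Since $1=\E(PP^{-1})_{11}=Q_{11}+\sum_a\Cov(P_{1a},(P^{-1})_{a1})$, we obtain
\[
Q_{11}\leq1+\frac4\tau\sqrt{Q_{11}}\sum_a\sqrt{Q_{aa}}\leq1+\frac4\tau\sqrt{Q_{11}}\sqrt{N\tr Q}\leq1+6\,\delta^{-3/2}\sqrt{Q_{11}}.
\]
Thus $\|\E Y\|\leq49\,\delta^{-3}$ in both cases.

\emph{The fluctuations.} We use the symmetrization argument of Huang and Tropp \cite{HT}. Let $Y'$ be an independent copy of $Y$, and let $Z=Y-Y'$. As $q$ is odd, $\E Z^q=0$.

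Let $(E_\alpha)$ be an orthonormal basis of $\Sym(N)$, and let $D_\alpha$ denote differentiation in $P$ in the direction $P^{1/2}E_\alpha P^{1/2}$. Then $D_\alpha Y=\pm Y^{1/2}E_\alpha Y^{1/2}$, so
\[
\sum_\alpha(D_\alpha Y)^2=\tfrac12\big(\tr(Y)\,Y+Y^2\big)\preceq\tr(Y)\,\|Y\|\,I.
\]
In an eigenbasis of $Z$, the $(a,b)$ entry of $D_\alpha(Z^q)$ is $(D_\alpha Y)_{ab}$ times a divided difference of $z^q$, whose square is at most $q^2(z_a^{2q-2}+z_b^{2q-2})$. Hence $\|D_\alpha(Z^q)\|_F^2\leq2q^2\tr(Z^{2q-2}(D_\alpha Y)^2)$. Applying \eqref{eq:BL} to each entry of $Z^q$, in each of the two independent variables, gives
\[
\E\tr Z^{2q}\leq\frac{4q^2}{\tau}\,\E\big[\tr(Y)\,\|Y\|\tr Z^{2q-2}\big].
\]
Put $y=(\E\|Y\|^{2q})^{1/2q}$. We have $\tr Z^{2q-2}\leq N^{1/q}(\tr Z^{2q})^{1-1/q}$ with $N^{1/q}\leq2$, and $\|\tr Y\|_{L^{2q}}\leq4N/\delta$ by Lemma \ref{lem:basic}(1). H\"older's inequality then gives $(\E\tr Z^{2q})^{1/q}\leq32q^2\delta^{-2}y$. By Jensen's inequality,
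\[
y\leq\|\E Y\|+(\E\tr Z^{2q})^{1/2q}\leq49\,\delta^{-3}+\sqrt{32q^2\delta^{-2}y}.
\]
Therefore $y\leq98\,\delta^{-3}+32q^2\delta^{-2}$.
\end{proof}

We also need to know how $\mu_\tau$ varies with $\tau$. Write $\bar P_\tau$ for its mean.

\begin{lemma}\label{lem:anneal}
Normalize $P^\star=I$.
\begin{enumerate}
\item The function $\frac{d}{d\tau}\log Z_\tau=\E\log\det P$ is non-decreasing and lies in $[-d/\tau,0]$.
\item For every $v\neq0$ we have $\big|\frac{d}{d\tau}\log(v^\top\bar P_\tau v)\big|\leq2\sqrt N/\tau$.
\item There is $\tau_0=(N/\epsilon)^{O(1)}$ such that $\big|\log Z_\tau-\frac d2\log\frac{2\pi}{\tau}\big|\leq\frac\epsilon4$ and $\|\bar P_\tau-I\|\leq\frac1{10}$ for all $\tau\geq\tau_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second derivative of $\log Z_\tau$ is a variance, and $0\leq-\log\det P\leq\tr P^{-1}-N$. So (1) follows from Lemma \ref{lem:basic}(2).

The derivative of $v^\top\bar P_\tau v$ is $\Cov(v^\top Pv,\log\det P)$. By \eqref{eq:BL} and Lemma \ref{lem:basic}(1), the two variances are at most $\frac4\tau(v^\top\bar P_\tau v)^2$ and $N/\tau$. This gives (2).

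For (3), write $P=I+H$. Optimality of $P^\star$ gives $\tr H=0$, and so $\|H\|_F\leq N$ on $\cS$. Also $\cS$ contains the ball $\|H\|_F\leq1$ of its affine hull. On the ball $\|H\|_F\leq\tau^{-2/5}$ we have
\[
\big|\tau\log\det P+\tfrac\tau2\|H\|_F^2\big|\leq\tau\|H\|_F^3\leq\tau^{-1/5}.
\]
Outside this ball, the inequality $h-\log(1+h)\geq h^2/(2N+2)$ for $-1<h\leq N$ gives $\det(P)^\tau\leq\exp(-\tau^{1/5}/(2N+2))$, on a set of volume at most $(2N)^d$. When $\tau$ exceeds a large power of $N/\epsilon$, this contribution and the corresponding Gaussian tail are negligible compared with $(2\pi/\tau)^{d/2}$. Both claims follow.
\end{proof}

\section{Main Examples: Sets of Quantum States}

We now deduce the two corollaries from Theorem \ref{thm:main} by integrating out the unconstrained variables. The promise on $\cS$ passes to the new spectrahedra with a polynomial change in $B$.

\begin{proof}[Proof of Corollary \ref{cor:rows}]
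Write a positive definite matrix uniquely as
\[
P=\begin{pmatrix}P_1&P_1^{1/2}W\\ W^\top P_1^{1/2}&W^\top W+R\end{pmatrix},\qquad W\in\R^{(N-k)\times k},\quad R\in\PSD(k).
\]
The Jacobian is $\det(P_1)^{k/2}$. The only constraint on $(W,R)$ is $\|W\|_F^2+\tr R=s$, where $s=1-\tr P_1$. By scaling, the fiber over $P_1$ has volume $c\,\det(P_1)^{k/2}s^{k(N+1)/2-1}$. Integrating $e^{-\|W\|_F^2-\tr R}$ expresses $c$ through gamma functions.

Now let $\Delta(y)=\diag(y_1,\ldots,y_{k-1},y_kI_{N-k})$, a matrix of size $N-1$. The integral of $\det\Delta(y)^{k/2}$ over the simplex $\{y\geq0:\sum y_j=s\}$ is a Dirichlet constant times $s$ to the power
\[
\tfrac k2(N-1)+k-1=\tfrac k2(N+1)-1.
\]
So $\vol(\cS)$ is an explicit multiple of $Z_{k/2}(\cS')$. Here $\cS'$ consists of the matrices $P_1\oplus\Delta(y)\succeq0$ such that $P_1$ satisfies the given constraints and $\tr P_1+\sum y_j=1$. These matrices have size at most $2N$.
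\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:particle}]
The constraints involve only the partial trace $Q$ of $P$ over $\mathbb F^a$, and they define a spectrahedron $\cS'$ of $n\times n$ matrices. Congruence by $Q^{1/2}\otimes I_a$ maps the fiber over $I$ to the fiber over $Q$. Comparing its Jacobians on the total space and on the base shows that the fiber over $Q$ has volume $c\det(Q)^\beta$, where
\[
\beta=\tfrac12\big(a(an+1)-(n+1)\big)\ \text{ over }\R,\qquad\beta=(a^2-1)n\ \text{ over }\C.
\]
Integrating $e^{-\tr P}$ over the cone expresses $c$ through gamma functions. Thus $\vol(\cS)$ is an explicit multiple of $Z_\beta(\cS')$, and $\beta\geq n$. In the complex case, pass to the real form of $Q$. This doubles the size and squares the determinant, so the new exponent is $\beta/2\geq3n/2$.
\end{proof}

\section{Proof of the Main Technical Result}\label{sec:tech}

For a map $h$ between Euclidean spaces, define
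\[
\|\nabla^jh(x)\|_*:=\max_{|c|=1}\big\|\nabla^j\langle c,h\rangle(x)\big\|_{\HS},
\]
where $\|\cdot\|_{\HS}$ is the Euclidean norm of the full tensor of partial derivatives.

\begin{theorem}[Main technical result]\label{thm:tech}
Let $\Lambda\geq100$ and $d,L\leq\Lambda$ be positive integers, and put $\ell=\lceil\log_2\Lambda\rceil$. Let $V:\R^d\to\R$ be $C^{\ell+1}$, let $\nu$ be the probability measure proportional to $e^{-V}$, and let $F:\R^d\to\R$ be $\Lambda$-Lipschitz. Assume the following.
\begin{itemize}
\item[(A1)] $\nabla^2V\succeq I/L$ everywhere, and $|\nabla V(0)|\leq\Lambda$.
\item[(A2)] $\|\nabla^j(\nabla V)\|_*\leq L^j$ everywhere, for $1\leq j\leq\ell$.
\item[(A3)] There are a set $\cG$ with $\nu(\cG)\geq1-\Lambda^{-50}$ and polynomial maps $p:\R^d\to\R^d$, $\varphi:\R^d\to\R$ and $w:\R^d\to[0,\infty)$ of degree at most $L$, such that $w\leq\Lambda^{-50}$ within distance $1/\Lambda$ of $\cG$, and
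\[
w(x)\leq1\quad\Longrightarrow\quad|p(x)-\nabla V(x)|\leq\Lambda^{-40}\ \text{ and }\ |\varphi(x)-F(x)|\leq\Lambda^{-40}.
\]
\end{itemize}
Then a deterministic algorithm, given $\Lambda$, $L$ and the ability to evaluate $\nabla V$ and $F$, computes $\E_\nu F$ within $5/\Lambda$ using $\exp((L\ell)^{O(1)})$ operations.
\end{theorem}

We use the following generator, which builds on the work of Kane \cite{Kane} and of O'Donnell, Servedio and Tan \cite{OST}.

\begin{theorem}[{Kelley and Meka \cite[Theorem 1.3]{KM}}]\label{thm:KM}
For all $n\geq2$ and $D\geq1$ there is a map $G:\{0,1\}^s\to\R^n$, computable in polynomial time, with $s=D^{O(1)}\log n$ and the following property. For every polynomial $f$ of degree at most $D$, the probability that $f\geq0$ at $G(\text{uniform seed})$ differs by at most $0.1$ from its probability at a standard Gaussian vector.
\end{theorem}

\paragraph{The algorithm.} Put $h=\Lambda^{-32}$, $T=\Lambda^{34}$ and $R=\Lambda^7$. Given noise $g=(g^r_t)\in(\R^d)^{RT}$, run the recursion
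\begin{equation}\label{eq:ULA}
x_{t+1}=x_t-h\nabla V(x_t)+\sqrt{2h}\,g_t\qquad(0\leq t<T)
\end{equation}
from $0$, once for each $r\in[R]$. Call the endpoints $y^r$, and let $\widehat F(g)=\frac1R\sum_rF(y^r)$. The algorithm outputs the median of $\widehat F$ over all outputs of the generator of Theorem \ref{thm:KM} for degree $2LD$, where
\[
D=\ell+2^{240}(48\ell L^4)^2.
\]
The running time is as claimed. By (A1) and (A2), the map $x\mapsto x-h\nabla V(x)$ is $(1-h/L)$-Lipschitz. In particular, rounding errors at most add up along a run.

\subsection{The iterates have low degree}

\begin{lemma}\label{lem:degree}
Fix any starting point $x_0$ in \eqref{eq:ULA}, and let $g$ be standard Gaussian. For every $t$ there is a polynomial map $\tilde x_t(g)$ of degree at most $D$ with $\E|x_t-\tilde x_t|^2\leq\Lambda^{-239}$. One can take $\tilde x_0=x_0$.
\end{lemma}
\begin{proof}
Define $s_1=1$ and $s_j=\sum_\pi\prod_{J\in\pi}s_{|J|}$, where $\pi$ ranges over the partitions of $[j]$ into at least two blocks. Then $s_j$ counts the rooted trees with $j$ labelled leaves in which every internal vertex has at least two children. The last leaf can be attached in at most $3j$ ways, so $s_j\leq(3j)^j$. We claim that, as a function of $g$,
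\begin{equation}\label{eq:tree}
\|\nabla^jx_t\|_*\leq b_j:=s_j(2L)^{4j-3}\qquad(1\leq j\leq\ell).
\end{equation}
For $j=1$, note that $x_t$ does not depend on $g_t$. So $\|\nabla x_{t+1}\|_*^2\leq(1-h/L)\|\nabla x_t\|_*^2+2h$, which gives $\|\nabla x_t\|_*^2\leq2L$.

For $j\geq2$ we use induction on $t$. Fix a unit vector $c$. The chain rule expands $\nabla^j\langle c,\nabla V(x_t)\rangle$ as a sum over the partitions $\pi$ of $[j]$. Up to a permutation of indices, the term of $\pi$ is the image of the tensor $\nabla^{|\pi|}\langle c,\nabla V\rangle$ under the tensor product, over $J\in\pi$, of the linear maps $c'\mapsto\nabla^{|J|}\langle c',x_t\rangle$. Its Hilbert--Schmidt norm is therefore at most $L^{|\pi|}\prod_Jb_{|J|}$.

The partition with one block combines with the term $x_t$ in \eqref{eq:ULA} to give the contraction $I-h\nabla^2V$. For the other partitions,
\[
L^{1+|\pi|}\prod_{J\in\pi}b_{|J|}\leq(2L)^{4j+1-2|\pi|}\prod_{J\in\pi}s_{|J|}\leq(2L)^{4j-3}\prod_{J\in\pi}s_{|J|}.
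\]
Summing gives $\|\nabla^jx_{t+1}\|_*\leq(1-h/L)b_j+(h/L)b_j$, which proves \eqref{eq:tree}.

Let $f$ be a coordinate of $x_t$, with Hermite expansion $f=\sum_nf_n$. Then
\[
\sum_nn(n-1)\cdots(n-\ell+1)\,\E f_n^2=\E\|\nabla^\ell f\|_{\HS}^2\leq(48\ell L^4)^{2\ell}.
\]
Hence $\sum_{n>D}\E f_n^2\leq(48\ell L^4)^{2\ell}(D-\ell)^{-\ell}\leq\Lambda^{-240}$. Let $\tilde x_t$ be the truncation at degree $D$.
\end{proof}

\subsection{Typical runs}

\begin{lemma}\label{lem:start}
There are starting points $x_0^1,\ldots,x_0^R$ of norm at most $\Lambda^{11}$ such that, with probability at least $0.98$ over Gaussian $g$, all the iterates $x_t^r$ of \eqref{eq:ULA} lie within $\Lambda^{-3}$ of $\cG$, and
\[
\Big|\frac1R\sum_rF(x_T^r)-\E_\nu F\Big|\leq\frac1{5\Lambda}.
\]
\end{lemma}
\begin{proof}
Integration by parts gives $\E_\nu|\nabla V|^2=\E_\nu\Delta V\leq dL\leq\Lambda^2$. Since $|x|\leq L|\nabla V(x)-\nabla V(0)|$, we get
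\begin{equation}\label{eq:norm}
(\E_\nu|x|^2)^{1/2}\leq2\Lambda^2.
\end{equation}
Take $R$ independent stationary diffusions $dX_s=-\nabla V(X_s)\,ds+\sqrt2\,dB_s$. Drive \eqref{eq:ULA} by their Brownian increments, starting from $x_0=X_0$. By contraction,
\[
\max_t|x_t-X_{th}|\leq L\sum_{t<T}\int_{th}^{(t+1)h}|X_s-X_{th}|\,ds,
\]
and each integrand has mean at most $3\Lambda\sqrt h$. Summed over the $R$ runs, the right side has mean at most $3\Lambda^{-5}$. So all the differences are at most $\Lambda^{-3}$, except with probability $3\Lambda^{-2}$.

All the points $X^r_{th}$ lie in $\cG$, except with probability $2\Lambda^{-9}$. By \eqref{eq:norm}, all $|X_0^r|\leq\Lambda^{11}$, except with probability $2\Lambda^{-2}$. The Brascamp--Lieb inequality gives $\Var_\nu F\leq\Lambda^3$. So the average of the $F(X^r_{Th})$ is within $\frac1{10\Lambda}$ of $\E_\nu F$, except with probability $100\Lambda^{-2}$.

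The total failure probability is at most $0.02$. The starting points are independent of $g$, so some fixed choice of them does at least as well.
\end{proof}

These starting points are used only in the analysis.

\subsection{The certificate}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Take the starting points of Lemma \ref{lem:start} and the polynomials $\tilde x^r_t$ of Lemma \ref{lem:degree}. Define the residuals
\[
e^r_t:=h^{-1}\big(\tilde x^r_{t+1}-\tilde x^r_t-\sqrt{2h}\,g^r_t\big)+p(\tilde x^r_t)
\]
and the polynomial
\[
\Xi(g):=\sum_{r,\,t\leq T}w(\tilde x^r_t)+\Lambda^6\sum_{r,\,t<T}|e^r_t|^2+\Lambda^2\Big(\frac1R\sum_r\varphi(\tilde x^r_T)-\E_\nu F\Big)^2.
\]
It has degree at most $2LD$, and all of its terms are non-negative.

\emph{For Gaussian noise, $\Xi\leq1$ with probability at least $0.97$.} There are at most $2\Lambda^{41}$ pairs $(r,t)$. By Lemma \ref{lem:degree} and Markov's inequality, all $|x^r_t-\tilde x^r_t|\leq\Lambda^{-80}$ with probability at least $0.99$. Suppose that this and the event of Lemma \ref{lem:start} both hold. Then every $w(\tilde x^r_t)$ is at most $\Lambda^{-50}$. By (A3) and \eqref{eq:ULA},
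\[
|e^r_t|\leq2h^{-1}\Lambda^{-80}+L\Lambda^{-80}+\Lambda^{-40}\leq2\Lambda^{-40}.
\]
The last term of $\Xi$ is at most $\frac1{16}$. Hence $\Xi\leq1$.

\emph{For any noise with $\Xi\leq1$, the estimate is correct.} In this case all $w(\tilde x^r_t)\leq1$ and all $|e^r_t|\leq\Lambda^{-3}$. By (A3), the sequence $\tilde x^r_t$ obeys \eqref{eq:ULA} up to an error of $2h\Lambda^{-3}$ per step. Comparing it with the run of the algorithm from $0$, contraction gives
\[
|y^r-\tilde x^r_T|\leq(1-h/L)^T\Lambda^{11}+2L\Lambda^{-3}\leq3\Lambda^{-2}.
\]
Using the Lipschitz bound on $F$, then (A3), and then the last term of $\Xi$, we obtain
\[
|\widehat F(g)-\E_\nu F|\leq3/\Lambda+\Lambda^{-40}+1/\Lambda<5/\Lambda.
\]
By Theorem \ref{thm:KM}, at least $87\%$ of the seeds give $\Xi\leq1$. So the median is correct.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Computing one expectation}

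Let $\delta$ be as in Theorem \ref{thm:main}, and let $\Lambda$ be an integer of order a large fixed power of $N/\epsilon$. Put $\ell=\lceil\log_2\Lambda\rceil$, let $q$ be the least odd integer with $q\geq60\ell$, and set
\[
\kappa=2080\,q^2\delta^{-3},\qquad L=\lceil C_0(\ell\kappa)^2/\delta\rceil,
\]
where $C_0$ is a large absolute constant. Since $\delta\geq1/(2N)$, we can choose the power so that $N^2$, $\tau_0$ and $L$ are all at most $\Lambda$.

\begin{proposition}\label{prop:step}
Let $\max(\delta N,8q^2)\leq\tau\leq\tau_0$, and suppose that we know $P_0\in\cS$ with $\frac12\bar P_\tau\preceq P_0\preceq2\bar P_\tau$. Let $X=P_0^{-1/2}PP_0^{-1/2}$, which ranges over a subset of an affine space $I+\mathcal E$. Then we can compute $\E_{\mu_\tau}\log\det X$, and each coordinate of $\E_{\mu_\tau}X-I$ in an orthonormal basis of $\mathcal E$, within $6/\Lambda$ in time \eqref{eq:time}.
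\end{proposition}
\begin{proof}
Identify $\mathcal E$ with $\R^d$, and write $X=I+x/\sqrt\tau$.

\emph{The potential.} Convolving an indicator with $\ell+1$ short box kernels gives a piecewise polynomial $C^\ell$ function $0\leq\chi\leq1$. We can arrange that $\chi=1$ on $[1/\kappa,\kappa]$, that $\chi=0$ outside $[1/(2\kappa),2\kappa]$, and that $|\chi^{(j)}|\leq(O(\ell\kappa))^j$ for $j\leq\ell$. Define $f$ on $\R$ by
\[
f''(s)=\chi(s)s^{-2}+1-\chi(s),\qquad f(1)=0,\qquad f'(1)=-1.
\]
Then $f=-\log$ on $[1/\kappa,\kappa]$, $f''\geq(2\kappa)^{-2}$, and $|f^{(j+1)}|\leq(O(\ell\kappa))^{2j}$ for $1\leq j\leq\ell$. Put $V(x)=\tau\tr f(X)$, and let $\nu$ be proportional to $e^{-V}$. For $U\in\mathcal E$ we have $\langle U,\nabla V\rangle=\sqrt\tau\tr(Uf'(X))$.

\emph{Conditions (A1) and (A2).} Work in an eigenbasis of $X$, with eigenvalues $\lambda_a$. The $j$th derivative of $\tr(Uf'(X))$ with respect to $X$, in the directions $H_1,\ldots,H_j$, is given by the Daleckii--Krein formula
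\[
\sum_{\pi\in S_j}\ \sum_{a_0,\ldots,a_j}f'[\lambda_{a_0},\ldots,\lambda_{a_j}]\;U_{a_ja_0}\,(H_{\pi(1)})_{a_0a_1}\cdots(H_{\pi(j)})_{a_{j-1}a_j}.
\]
(It is immediate for monomials, and it extends by polynomial approximation.) The divided difference $f'[\cdots]$ is at most $\sup|f^{(j+1)}|/j!$ in absolute value. For $j=1$ it is at least $\inf f''$. Together with $|\nabla V(0)|\leq\sqrt{\tau N}$, this gives (A1).

For fixed $\pi$, regard the inner sum as a multilinear form on all $N\times N$ matrices. Distinct tuples $(a_0,\ldots,a_j)$ give distinct entries of this form. So its Hilbert--Schmidt norm is at most $N^{(j-1)/2}\|U\|_F\sup|f^{(j+1)}|/j!$. Restricting to $\mathcal E$ does not increase this norm. Summing over $\pi$ and rescaling, we obtain (A2):
\[
\|\nabla^j(\nabla V)\|_*\leq(N/\tau)^{(j-1)/2}\sup|f^{(j+1)}|\leq L^j.
\]

\emph{Comparing $\nu$ with $\mu_\tau$.} For $s\geq0$ let
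\[
W_s=\{x:\ (4/\kappa-s)I\preceq X\preceq(\kappa/4+s)I\}.
\]
By Proposition \ref{prop:window} and the assumption on $P_0$, both $\|X\|$ and $\|X^{-1}\|$ have $L^{2q}(\mu_\tau)$ norm at most $\kappa/8$. Hence
\[
\mu_\tau(W_0)\geq1-2\cdot4^{-q}\geq1-2\Lambda^{-120}.
\]
The measures $\nu$ and $\mu_\tau$ are proportional on $W_{1/\kappa}$. So $\log\nu(W_{1/\kappa})-\log\nu(W_0)\leq4\Lambda^{-120}$. By Pr\'ekopa's theorem (see \cite{BL}), $s\mapsto\log\nu(W_s)$ is concave. Taking $s=\Lambda^{60}$ gives
\[
\log\nu(W_s)-\log\nu(W_0)\leq4\kappa s\Lambda^{-120}\leq4\Lambda^{-59}.
\]
By \eqref{eq:norm}, which uses only (A1) and (A2), we have $\nu(W_s)\geq1-2\Lambda^{-58}$. Therefore $\nu(W_0)\geq1-\Lambda^{-50}$.

\emph{The observables.} Let $F$ be either a coordinate of $X-I$, or $\sum_a\log\lambda_a$ with each $\lambda_a$ first clipped to $[1/\kappa,\kappa]$. Both are $\Lambda$-Lipschitz in $x$ and vanish at $0$. By \eqref{eq:norm}, $\|F\|_{L^2(\nu)}\leq2\Lambda^3$. The corresponding unclipped observable has $L^2(\mu_\tau)$ norm at most $N\kappa$.

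The two observables agree on $W_0$, and the two measures have the same conditional law there. By the Cauchy--Schwarz inequality, $\E_\nu F$ differs from the desired expectation by $O(\Lambda^{-22})$.

\emph{Condition (A3).} Take $\cG=W_0$. Let $c$ and $\rho$ be the midpoint and the half-length of $[1/\kappa,\kappa]$, and put
\[
w(x)=\tr\Big[\big((X-cI)/\rho\big)^{2n}\Big],\qquad n=\lceil7\kappa^2\ln\Lambda\rceil.
\]
Within distance $1/\Lambda$ of $\cG$, the spectrum of $X$ lies in $[3/\kappa,\kappa/2]$. There we have $w\leq N(1-4/\kappa^2)^{2n}\leq\Lambda^{-50}$.

Conversely, $w\leq1$ forces the spectrum into $[1/\kappa,\kappa]$. On this interval the Taylor series of $1/s$ and $\log s$ at $c$ converge geometrically, with ratio $\rho/c\leq1-\kappa^{-2}$. Their truncations at degree $O(\kappa^2\log\Lambda)$ have error at most $\Lambda^{-45}$. Applying the truncations to $X$ gives $p$ and $\varphi$. (When $F$ is a coordinate, take $\varphi=F$.)

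Theorem \ref{thm:tech} now applies, with $L=O(\delta^{-7}\log^6\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Main approximation result}

Compute $P^\star$ and normalize it to be $I$. If $\beta\geq\tau_0$, use Lemma \ref{lem:anneal}(3).

If $\beta<8q^2$, then $N<8q^2/\delta$, and direct integration is fast enough. Indeed, $\cS$ lies between the balls of radii $1$ and $N$ around $I$ in its affine hull, so $Z_\beta\geq\exp(-\poly(N,\beta))$. Extended by zero, the integrand is H\"older continuous with exponent $\frac12$ and constant $\exp(\poly(N,\beta))$. A Riemann sum with $\exp(\poly(N,\beta,\log\frac1\epsilon))$ points therefore suffices.

Otherwise, take a grid $\tau_0>\tau_1>\cdots>\tau_J=\beta$ of polynomial length, with gaps at most $\epsilon/(100N^2)$. We apply Proposition \ref{prop:step} at each grid point in turn. At $\tau_0$ we can take $P_0=I$, by Lemma \ref{lem:anneal}(3). At $\tau_j$ the proposition returns a point of $\cS$ within a factor of $1.1$ of $\bar P_{\tau_j}$ in the semi-definite order. By Lemma \ref{lem:anneal}(2), this point is a valid $P_0$ at $\tau_{j+1}$.

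We thus obtain $\E\log\det P=\log\det P_0+\E\log\det X$ within $6/\Lambda$ at every grid point. Now use
\[
\log Z_\beta=\log Z_{\tau_0}-\int_\beta^{\tau_0}\E_{\mu_\tau}\log\det P\,d\tau.
\]
The first term is known within $\epsilon/4$. By Lemma \ref{lem:anneal}(1), replacing the integral by a Riemann sum costs at most $\epsilon/100$. The estimation errors contribute at most $6\tau_0/\Lambda$, which is below $\epsilon/4$ when the power defining $\Lambda$ is large enough. \qed

\subsection{Proof of Theorem \ref{thm:hard}: Main hardness result}

Let $\Phi$ be a formula in $n$ variables. By taking the majority of a constant number of independent copies, we may assume that its acceptance probability is either at least $\frac12$ or at most $10^{-5}$. For $x\in[-1,1]^n$, put
\[
\gamma=\frac1{8n},\qquad\theta_i=2\arctan(\gamma x_i),\qquad\text{so that}\quad\gamma|x_i|\leq|\theta_i|\leq\tfrac14.
\]
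A \emph{word} is a product $H(x)$ of constant unitary matrices and of matrices $\exp(\ii\theta_iJ)$, where each $J$ is diagonal with entries $\pm1$. Let $\vartheta(x)$ be the smallest singular value of $H(x)-I$.

\begin{lemma}\label{lem:ring}
Given a word with $M\geq2$ factors, put $T=2nM$. We can construct in polynomial time a Hermitian matrix $A(x)$, affine in $x$, such that
\[
\frac{\vartheta(x)^2}{18T^2}\leq\lambda_0(x)-\lambda_{\max}(A(x))\leq\frac{32\,\vartheta(x)^2}{T^2}.
\]
Here $\lambda_0(x)\in[2,3]$ depends only on $n$, $T$ and $x$, and not on the word.
\end{lemma}
\begin{proof}
Label the edges $e\in\mathbb Z/T$ of a cycle by the indices $i(e)=1,1,2,2,\ldots,n,n$, repeated for $M$ rounds. Give the edge $e$ the matrix
\[
h_e=Q_e(I+\ii\gamma x_{i(e)}J_e)=\omega_eR_e,\qquad\omega_e=\sqrt{1+\gamma^2x_{i(e)}^2},
\]
where $Q_e$ is a constant unitary and $J_e$ is a diagonal sign matrix. Then $R_e$ is unitary. The two consecutive edges of a variable produce $\exp(\ii\theta_iJ)$ if both use $J$, and they cancel if they use $J$ and $-J$. So one round can produce any single factor of the word, and we can arrange that $R_{T-1}\cdots R_0=H(x)$. Let $A(x)$ be the matrix of the form $2\,\mathrm{Re}\sum_e\langle\xi_{e+1},h_e\xi_e\rangle$.

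Let $\lambda_0\in[2,2+\gamma^2]$ and $\psi>0$ be the Perron eigenvalue and eigenvector of the scalar cycle with weights $\omega_e$, normalized by $\max\psi=1$. By uniqueness, $\psi$ has period $2n$. The eigenvalue equation gives $|\psi_{e+1}-2\psi_e+\psi_{e-1}|\leq2\gamma^2$. So $\psi$ varies by at most $2\gamma^2(2n)^2=\frac18$.

Substitute $\xi_e=\psi_eR_{e-1}\cdots R_0v_e$, where $v_T=H^{-1}v_0$. The eigenvalue equation gives
\[
\lambda_0|\xi|^2-\langle\xi,A\xi\rangle=\sum_{e<T}\omega_e\psi_e\psi_{e+1}|v_{e+1}-v_e|^2.
\]
Thus $\lambda_0-\lambda_{\max}(A)$ is within a factor of $2$ of the minimum of $\mathcal D/\sum_{e<T}|v_e|^2$, where $\mathcal D=\sum_{e<T}|v_{e+1}-v_e|^2$.

For the upper bound, choose a unit vector $v_0$ with $|v_T-v_0|=\vartheta$ and interpolate linearly. Then $\mathcal D=\vartheta^2/T$ and $\sum|v_e|^2\geq T/16$. For the lower bound, every $v$ satisfies $\vartheta|v_0|\leq\sqrt{T\mathcal D}$ and $|v_e|\leq|v_0|+\sqrt{T\mathcal D}$. Since $\vartheta\leq2$, it follows that $\vartheta^2\sum|v_e|^2\leq9T^2\mathcal D$.
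\end{proof}

\begin{lemma}\label{lem:word}
We can construct in polynomial time a word such that $\big|\E\vartheta(x)^2-4\Pr[\Phi=1]\big|\leq10^{-5}$, where $x$ is uniform in $[-1,1]^n$.
\end{lemma}
\begin{proof}
Balancing the formula and applying Barrington's theorem \cite{Barr} gives a list of polynomially many instructions, say $S$ of them. Each reads one input bit and applies one of two $5\times5$ permutation matrices $\sigma_0,\sigma_1$. Their product is $I$ when $\Phi=0$, and is a fixed $5$-cycle $\sigma$ when $\Phi=1$. We take the $i$th input bit to be $1$ when $x_i>0$.

On $\C^K$, the matrix $\Delta(\theta)=\diag(e^{\ii(2j-K)\theta})_{0\leq j<K}$ is a product of $K$ matrices of the form $\exp(\ii\theta J)$. Let $u_l=K^{-1/2}(e^{2\pi\ii jl/K})_j$ for $-K/2<l\leq K/2$, and let $\Pi$ be the projection onto the span of the $u_l$ with $l>0$. Summing a geometric series gives, for $|\theta|\leq\frac14$,
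\[
|\langle u_l,\Delta(\theta)u_0\rangle|\leq\frac{2}{|K\theta-\pi l|}.
\]
If $K|\theta|\geq1$, the squared norm of $\Delta(\theta)u_0$ on the wrong side ($l\leq0$ when $\theta>0$, and $l>0$ when $\theta<0$) is therefore at most $6/(K|\theta|)$. Replace an instruction which reads bit $i$ by the unitary
\[
(\Delta(-\theta_i)\otimes I)\,\big(\Pi\otimes\sigma_1+(I-\Pi)\otimes\sigma_0\big)\,(\Delta(\theta_i)\otimes I).
\]
On unit vectors of the form $u_0\otimes v$, it performs the instruction with error at most $5/\sqrt{K|\theta_i|}$.

Let $U(x)$ be the product of these unitaries, and put $a=u_0\otimes e_1$ and $b=u_0\otimes\sigma e_1$. If all $|x_i|\geq\rho$, then $\langle b,Ua\rangle$ is within $5S/\sqrt{K\gamma\rho}$ of the value of $\Phi$. Take $\rho=10^{-6}/n$, and take $K$ polynomially large. Then $\E|\langle b,Ua\rangle|^2$ is within $2\cdot10^{-6}$ of $\Pr[\Phi=1]$.

Finally, let $H=-(I-2aa^*)\,U^*(I-2bb^*)\,U$, which is a word. With $b'=U^*b$, we have
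\[
H-I=-2(I-2aa^*)(I-aa^*-b'b'^*).
\]
The eigenvalues of $aa^*+b'b'^*$ are $0$ and $1\pm|\langle a,b'\rangle|$. Hence $\vartheta=2|\langle b,Ua\rangle|$.
\end{proof}

\paragraph{The reduction.} Apply Lemma \ref{lem:ring} to the word of Lemma \ref{lem:word}, and define
\[
\mathcal K=\{(x,z):\ x\in[-1,1]^n,\ A(x)\preceq zI,\ z\leq4\}.
\]
Then $\vol(\mathcal K)=2^n\,\E[4-\lambda_{\max}(A(x))]$. Define $\mathcal K_0$ in the same way from a word of the same length and dimension whose factors all equal $I$. Then $\vol(\mathcal K_0)=2^n\,\E[4-\lambda_0]$, and so
\[
\frac{\E\vartheta^2}{36T^2}\leq\frac{\vol(\mathcal K)}{\vol(\mathcal K_0)}-1\leq\frac{32\,\E\vartheta^2}{T^2}.
\]
The logarithm of the ratio is thus at least $0.05/T^2$ in one case and at most $0.002/T^2$ in the other. It suffices to know each log-volume within $0.01/T^2$.

Replace $A$ by its real form, and round its coefficients to $O(\log(nKT))$ bits. With a large enough implied constant, this changes the log-volumes by less than $0.001/T^2$. The injective affine map
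\[
(x,z)\mapsto\diag\big(zI-A(x),\ (1+x_i)_i,\ (1-x_i)_i,\ 4-z\big)
\]
identifies each body with a spectrahedron of polynomial size $N_0$. It satisfies our promise with $B=O(1)$, as the point $(x,z)=(0,3)$ shows.

The block-diagonal product of $r$ copies of this spectrahedron has size $rN_0$, and its volume is the $r$th power of the volume of one copy. An approximation within a factor of $\exp((rN_0)^{1-\eta})$ therefore gives the log-volume of one copy within $N_0r^{-\eta}$. This is below $0.01/T^2$ for polynomially large $r$, which proves (1).

For (2), take $r=100T^2$ and $N_1=rN_0$, and let $N=\lceil(2N_1)^{1/\eta}\rceil$. Append a diagonal block of size $N-N_1$ constrained only to have trace $1$, and set the off-diagonal block to zero. There are now at most $N_1N+1\leq N^{1+\eta}$ constraints. Both volumes are multiplied by the same factor, so their ratio is unchanged. \qed

\begin{thebibliography}{99}\small
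\bibitem{AM} A. Atay-Kayis and H. Massam. A Monte Carlo method for computing the marginal likelihood in nondecomposable Gaussian graphical models. \emph{Biometrika} 92, 2005.
\bibitem{BF} I. B\'ar\'any and Z. F\"uredi. Computing the volume is difficult. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{Barr} D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$. \emph{J. Comput. System Sci.} 38, 1989.
\bibitem{Bar} A. Barvinok. Computing Gaussian and exponential integrals in $\R^n$. arXiv:2606.23556.
\bibitem{BH} A. Barvinok and J. A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. Appl. Math.} 45, 2010.
\bibitem{BR} A. Barvinok and M. Rudelson. A quick estimate for the volume of a polyhedron. arXiv:2112.06322.
\bibitem{BRe} F. Bencs and G. Regts. Approximating the volume of a truncated relaxation of the independence polytope. arXiv:2404.08577.
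\bibitem{BV} E. Ben-Sasson and E. Viola. Short PCPs with projection queries. \emph{ICALP}, 2014.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{Dal} A. S. Dalalyan. Theoretical guarantees for approximate sampling from smooth and log-concave densities. \emph{J. R. Stat. Soc. B} 79, 2017.
\bibitem{DLR} M. L. Do\u{g}an, J. Leake and M. Ravichandran. Deterministic approximation algorithms for volumes of spectrahedra. arXiv:2211.12541.
\bibitem{DFK} M. Dyer, A. Frieze and R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM} 38, 1991.
\bibitem{Ele} G. Elekes. A geometric inequality and the complexity of computing volume. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{GS} D. Gamarnik and D. Smedira. Computing the volume of a restricted independent set polytope deterministically. arXiv:2312.03906.
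\bibitem{GSh} A. Guionnet and D. Shlyakhtenko. Free diffusions and matrix models with strictly convex interaction. \emph{Geom. Funct. Anal.} 18, 2009.
\bibitem{Gun} K. Gunluk. Deterministic volume estimation of truncated hypercubes. arXiv:2605.19809.
\bibitem{GN} H. Guo and Vishvajeet N. Deterministic approximation for the volume of the truncated fractional matching polytope. arXiv:2409.07283.
\bibitem{HT} D. Huang and J. A. Tropp. From Poincar\'e inequalities to nonlinear matrix concentration. \emph{Bernoulli} 27, 2021.
\bibitem{Jek} D. Jekel. An elementary approach to free entropy theory for convex potentials. \emph{Anal. PDE} 13, 2020.
\bibitem{Kane} D. M. Kane. A small PRG for polynomial threshold functions of Gaussians. \emph{FOCS}, 2011.
\bibitem{KM} Z. Kelley and R. Meka. Random restrictions and PRGs for PTFs in Gaussian space. \emph{CCC}, 2022. arXiv:2103.14134.
\bibitem{KSV} A. Kitaev, A. Shen and M. Vyalyi. \emph{Classical and Quantum Computation}. AMS, 2002.
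\bibitem{NS} H. Narayanan and P. Srivastava. Deterministically approximating the volume of a Kostka polytope. arXiv:2503.06459.
\bibitem{NN} Y. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{OST} R. O'Donnell, R. A. Servedio and L.-Y. Tan. Fooling Gaussian PTFs via local hyperconcentration. \emph{STOC}, 2020.
\bibitem{Wil} R. Williams. Improving exhaustive search implies superpolynomial lower bounds. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{ZS} K. \.Zyczkowski and H.-J. Sommers. Induced measures in the space of mixed quantum states. \emph{J. Phys. A} 34, 2001.
\end{thebibliography}

\end{document}
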